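\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\jet}{\mathrm j}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Fluctuations at every level]{Fluctuations of the number of excursion sets of Gaussian fields at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

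\begin{abstract}
We count the connected components of the excursion set, or level set, of a smooth stationary Gaussian field on $\R^d$ inside a box of side $R$. We prove that the count has fluctuations of order at least $R^{d/2}$ at every level, provided only that the spectral measure is not purely singular. This order is optimal. For planar fields with an arbitrary spectral measure, we bound the fluctuations from below by a covering number of that measure, at non-zero levels where the component density has non-zero derivative. Finally, for a class of planar fields with spectral singularity $|t|^{-\alpha}$, which includes the Cauchy fields, we show that the number of excursion sets has fluctuations of the optimal order $R^{1+\alpha/2}$ at all but finitely many levels.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a smooth centred stationary Gaussian field on $\R^d$, $d\ge2$. We write $N_\ES(D_R,\ell)$ and $N_\LS(D_R,\ell)$ for the number of components of $\{f\ge\ell\}$ and $\{f=\ell\}$ that lie inside a box $D_R$ of size $R$, and $\star$ for either of the two subscripts. By the law of large numbers of Nazarov and Sodin \cite{NS16}, these counts have asymptotic densities $c_\star(\ell)$. Their fluctuations are harder to bound, even from below. A perturbation that creates a component in one place also acts elsewhere, where it may merge or destroy others.

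Beliaev, McAuley and Muirhead \cite{BMM22} obtained lower bounds of the conjectured order for planar fields. They proved fluctuations of order at least $R$ under three hypotheses: the spectral density is bounded below near the origin, four-arm saddles are rare, and $c_\star$ has a non-zero Dini derivative at $\ell$. Under the same derivative condition they obtained the order $R^{1+\alpha/2}$ for a spectral singularity $|t|^{-\alpha}$, and $R^{3/2}$ for the Random Plane Wave (RPW) at $\ell\neq0$. They predicted that the derivative condition fails at only finitely many levels.

Nazarov and Sodin \cite{NS20} proved a variance bound $R^\sigma$, with a small $\sigma>0$, for nodal counts of isotropic fields on the sphere with polynomially decaying correlations. A central limit theorem with positive variance of volume order holds at all levels if correlations decay fast and the spectral density is positive at the origin \cite{BMM24}. For integrable covariances, $R^{-d}\Var N_\star$ converges \cite{BMM25}, and McAuley \cite{M26} has proved a central limit theorem in essentially this generality. Whether the limiting variance is always positive was asked in \cite[Section 1.2]{BMM25}. Volume-order lower bounds are also known for the discrete Gaussian free field \cite{MM}, and for zeros of processes on the line \cite{LR}.

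Our first result removes the three hypotheses of \cite{BMM22} from the volume-order bound, in every dimension. If the spectral measure has a non-zero absolutely continuous part, then at \emph{every} level the fluctuations are of order at least $R^{d/2}$, and so
\[
\Var N_\star(D_R,\ell)\ge cR^d .
\]
No decay of correlations, symmetry or ergodicity is assumed. Our second result keeps the derivative condition but allows an arbitrary spectral measure. It places the RPW bound in a family of bounds governed by the dimension of that measure. Our third result proves the predicted finiteness of the set of exceptional levels, for excursion sets of a class of long-range fields.

\section{Main results}

Throughout, $f$ is a centred stationary Gaussian field on $\R^d$, $d\geq2$, which is almost surely $C^3$. Its covariance $\kappa$ and spectral measure $\mu$ are related by $\kappa(x)=\int e^{2\pi it\cdot x}d\mu(t)$. We fix an open box $D$ centred at the origin and put $D_R=RD$. For a function $h$, let $N_\ES(h;D_R,\ell)$ and $N_\LS(h;D_R,\ell)$ count the components of $\{h\ge\ell\}$ and $\{h=\ell\}$ contained in $D_R$. We omit $h$ when $h=f$. The ball of radius $r$ about the origin is $B(r)$, and $c,C$ are positive constants that may change from line to line.

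\begin{definition}[\cite{Ch}]
Random variables $X_R$ have \emph{fluctuations of order at least} $u_R$ if there is $c>0$ such that, for all large $R$, $\P(X_R\in I)\le1-c$ for every interval $I$ of length at most $cu_R$.
\end{definition}

This implies that $\Var X_R\ge cu_R^2$, and is strictly stronger.

\subsection{Fluctuations of the number of level/excursion set components}

\subsubsection{All levels}

\begin{theorem}\label{t:all}
Suppose that $\mu$ is not singular with respect to Lebesgue measure. Then for every $\ell\in\R$ and $\star\in\{\ES,\LS\}$, the count $N_\star(D_R,\ell)$ has fluctuations of order at least $R^{d/2}$.
\end{theorem}

The hypothesis holds for every non-zero field with $\kappa\in L^2$. In particular, the limiting variance of the component count in \cite{BMM25,M26} is always positive. Those results also show that the order $R^{d/2}$ cannot be improved.

\subsubsection{All spectral measures}
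The remaining results are planar, and use the standing assumption of \cite{BMM22}.

\begin{assumption}\label{a:basic}
We have $d=2$, $\Var f(0)=1$ and $\operatorname{Cov}\nabla f(0)=cI_2$. The derivatives of $\kappa$ of order at most two tend to zero at infinity. The vectors $\nabla^2f(0)$ and $(f(0),\nabla f(0),f(x),\nabla f(x))$, $x\ne0$, are non-degenerate.
\end{assumption}

Under this assumption \cite[Theorem 2.2]{BMM22} states that, uniformly in $\ell$,
\begin{equation}\label{e:mean}
\E N_\star(D_R,\ell)=c_\star(\ell)\operatorname{Area}(D_R)+O(R).
\end{equation}
Call $\ell$ \emph{regular} if $\liminf|c_\star(\ell+a)-c_\star(\ell)|/|a|>0$, either as $a\downarrow0$ or as $a\uparrow0$. This is the Dini condition of \cite{BMM22}. Let $n_\delta(R)$ be the least number of discs of radius $1/R$ whose union has $\mu$-measure at least $1-\delta$.

\begin{theorem}\label{t:spec}
Let $f$ satisfy Assumption \ref{a:basic} and let $\ell$ be regular. There is $\delta\in(0,1)$ such that $N_\star(D_R,\ell)$ has fluctuations of order at least
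\begin{enumerate}
\item $R^2/\sqrt{n_\delta(R)}$, if $\ell\ne0$;
\item $R^2\sqrt{\mu(B(\delta/R))}$, if $r^{-2}\mu(B(r))\to\infty$ as $r\to0$.
\end{enumerate}
\end{theorem}

We always have $n_\delta(R)=O(R^2)$, so the first bound is at least of order $R$ for every field. If $\mu$ is singular then $n_\delta(R)=o(R^2)$, since a compact null set carries mass $1-\delta$. For the RPW, $n_\delta(R)=O(R)$. The second bound replaces the infimum of the spectral density used in \cite{BMM22} by the spectral mass. Thus Theorems \ref{t:all} and \ref{t:spec} contain both main theorems of \cite{BMM22}.

\subsubsection{Fields with a spectral singularity}

\begin{assumption}\label{a:long}
The field satisfies Assumption \ref{a:basic}, and its law is invariant under the symmetries of the square. It has a spectral density $\rho$, the Fourier transform $q$ of $\sqrt\rho$ is $C^1$, and for some $\alpha\in(0,2)$,
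\[
\rho(t)\ge c|t|^{-\alpha}e^{-C|t|},\qquad |q(x)|+|\nabla q(x)|\le C(1+|x|)^{\alpha/2-2}.
\]
\end{assumption}

By a dyadic decomposition, the bound on $q$ holds if $|\partial^a\sqrt{\rho}(t)|\le C|t|^{-\alpha/2-|a|}(1+|t|)^{-4}$ for $|a|\le3$. The assumption therefore covers the Cauchy fields $\kappa(x)=(1+|x|^2)^{\alpha/2-1}$, for which $\rho(t)=c|t|^{-\alpha/2}K_{\alpha/2}(2\pi|t|)$ with $K$ the modified Bessel function.

\begin{theorem}\label{t:finite}
Let $f$ satisfy Assumption \ref{a:long}. Then $c_\star\in C^1(\R)$, and the sets $\mathcal L_\star=\{\ell:c_\star'(\ell)=0\}$ have the following properties.
\begin{enumerate}
\item $\mathcal L_\ES$ is finite, and $\mathcal L_\LS\setminus[-\eps,\eps]$ is finite for every $\eps>0$.
\item If $\ell\notin\mathcal L_\star$, then $N_\star(D_R,\ell)$ has fluctuations of order at least $R^{1+\alpha/2}$.
\end{enumerate}
\end{theorem}

When $D$ is a square, \cite{BMM25} gives $\Var N_\star\le CR^2\int_{D_{2R}}\sup_{|y-x|\le1}|\kappa(y)|\,dx$. This is $O(R^{2+\alpha})$ because $\kappa=q*q$. Hence $\Var N_\ES(D_R,\ell)\asymp R^{2+\alpha}$ for all but finitely many $\ell$. At the remaining levels the variance is at least $cR^2$ by Theorem \ref{t:all}, which answers a question in \cite[Section 2.2]{BMM22} for fields with a spectral singularity.

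\subsection{Further discussion and open questions}
One would like the bound $R$ for every field satisfying Assumption \ref{a:basic} and every level with $c_\star(\ell)>0$. Our theorems leave out one case: $\mu$ is purely singular, and $\ell$ is zero or not regular. The nodal count of the RPW belongs to this case. In Theorem \ref{t:finite} we do not exclude that $\mathcal L_\LS$ accumulates at the critical level $0$. Nor do we address the exact variance asymptotics conjectured in \cite{BMM22}.

\subsection{Outline of the method}
As in \cite{BMM22}, we use the following consequence of Chatterjee's inequality \cite[Lemma 1.2]{Ch}.

\begin{lemma}\label{l:chat}
If $\P(|X-Y|>u)\ge c$ and $d_{\mathrm{TV}}(X,Y)\le c/2$, then $\P(X\in I)\le1-c/4$ for every interval $I$ of length at most $u$.
\end{lemma}

In \cite{BMM22} the variable $Y$ is the count at a nearby level, which is why $c_\star'$ appears. For Theorem \ref{t:all} we use a perturbation that depends on the field. We split off a small independent part of $f$, locate the local maxima of the remainder that lie just below $\ell$, and amplify the small part at these points only. This creates components. The amplification is felt everywhere, but the contributions of distant maxima have random signs, and a square-integrable kernel suffices to make them negligible. The use of nearly critical extrema under a small independent perturbation goes back to the `blinking circles' of \cite{NS20}.

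Theorem \ref{t:spec} follows the shifting and scaling arguments of \cite{BMM22}, with the Bessel expansion of the RPW replaced by a discretisation of $\mu$.

For Theorem \ref{t:finite} we must keep the zeros of $c_\ES'$ from accumulating at zero, at a non-zero level, or at infinity. At zero we use the Euler characteristic. At non-zero levels we prove quasi-analyticity, using the complex Cameron--Martin shifts that Panagiotis and Severo \cite{PS} introduced for the discrete free field. At infinity we combine large deviations with a monotone shift of the field conditioned on a critical point, an idea related to \cite{BMM20b}.

\section{Fluctuations of the number of excursion/level set components}

\subsection{Perturbations}
We abbreviate $N(h)=N_\star(h;D_R,\ell)$ and $\jet h(x)=(h(x),\nabla h(x))$. The closure of $D_R$ is the disjoint union of open faces of dimensions $0,\dots,d$. Given a family $F_t=F+tp$, we call $(x,t)$ a \emph{quasi-critical point} if $F_t(x)=\ell$ and $x$ is critical for the restriction of $F_t$ to the face containing $x$. The following standard lemma is proved in Appendix \ref{s:morse}.

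\begin{lemma}\label{l:morse}
Let $F,p$ be jointly Gaussian $C^3$ fields, not necessarily centred; $p$ may be deterministic. Suppose that $(\jet F_t(x),\jet F_t(y))$ is non-degenerate for all $x\neq y$ and all $t$ in a compact interval $I$. Almost surely there are finitely many quasi-critical points with $t\in I$, and they occur at distinct times in the interior of $I$. The count $N(F_t)$ is constant between these times, and changes by at most $C_0=C_0(d)$ across each. If $x\in D_R$ is a local maximum of $F_t$, the change is $\operatorname{sgn}p(x)$.
\end{lemma}

In this setting the Kac--Rice formula \cite[Theorems 6.2 and 6.4]{AW} says that the expected sum of a weight $\omega=\omega(x,F_t,p)\geq0$ over the quasi-critical points on a face $\Sigma$ is
\begin{equation}\label{e:KR}
\int_I\int_\Sigma\E\big[\omega\,|p(x)\det\nabla_\Sigma^2F_t(x)|\ \big|\ F_t(x)=\ell,\ \nabla_\Sigma F_t(x)=0\big]\,\gamma_{x,t}\,dx\,dt,
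\end{equation}
where $\gamma_{x,t}$ is the density of $(F_t(x),\nabla_\Sigma F_t(x))$ at $(\ell,0)$. The formula is stated in \cite{AW} for bounded continuous weights. Being an equality of finite measures, it extends to Borel weights.

\subsection{Non-singular spectral measures}
Let $f$ be as in Theorem \ref{t:all}. The Fourier transform of a non-zero compactly supported distribution is real-analytic, so it cannot vanish $\mu$-almost everywhere. Hence the derivatives of $f$ of order at most two, at finitely many distinct points, form a non-degenerate vector. By the Hahn--Banach theorem, the law of $f$ also has full support in $C^2$ of any closed ball.

Choose $\eps_0>0$, and the uniform probability measure $\sigma$ on a bounded symmetric set of positive volume, such that $\mu\ge2\eps_0^2\sigma$. Let $k$ be the Fourier transform of $\sigma$. All derivatives of $k$ are in $L^2$, so by Sobolev embedding
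\begin{equation}\label{e:l2}
\sum_{z\in\Z^d}\sup_{z+[0,1]^d}|\partial^ak|^2<\infty\quad\text{for every multi-index }a.
\end{equation}
The measure $\sigma$ is dominated by a multiple of $e^{-\pi|t|^2}dt$. So for points $y$ at mutual distance at least one, and real $b_y$,
\begin{equation}\label{e:bessel}
\sum_{y,y'}b_yb_{y'}k(y-y')\le C\sum_{y,y'}b_yb_{y'}e^{-\pi|y-y'|^2}\le C\sum_yb_y^2 .
\end{equation}

For $\eps\in(0,\eps_0]$ we realise the field as
\[
f=g+\eps u+\eps w,
\]
where $g,u,w$ are independent with spectral measures $\mu-2\eps^2\sigma$, $\sigma$ and $\sigma$. The non-degeneracy noted above holds for $w$ too. Say that $x$ is a \emph{peak} of $h$ if $h(x)>h(x')$ whenever $0<|x'-x|\le1$. Distinct peaks are more than distance one apart. Define
\[
\cY=\{y:\ y\text{ is a peak of }g,\ \ \eps<\ell-g(y)<2\eps\},\qquad
p=\sum_{y\in\cY\cap D_R}u(y)\,k(\cdot-y).
\]
We compare $f$ with $f+sp$, where $s=\theta R^{-d/2}$. First $\eps$ and then $\theta\le1$ will be chosen small, independently of $R$.

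Given $g$, each $\partial^ap(x)$ is a centred Gaussian whose variance is bounded, by \eqref{e:l2} and \eqref{e:bessel}. So the $C^2$ norm of $p$ on a unit cube has moments of all orders, bounded uniformly in the cube and in $R$.

Apply Lemma \ref{l:morse} to $f_t=f+tp$, $t\in[0,s]$, conditionally on $(g,u)$. Let $Z_\pm$ be the number of quasi-critical points $(x,t)$ such that $x\in D_R$ is a peak of $f_t$ and $\pm p(x)>0$. Let $Z_0$ be the number of all other quasi-critical points. Then
\begin{equation}\label{e:Z}
N(f+sp)-N(f)\ge Z:=Z_+-Z_--C_0Z_0 .
\end{equation}

Let $\P_x$ be the law of $(g,u,w)$ conditioned on $\jet f(x)=(\ell,0)$. Let $M_x$ be the event that $x$ is a peak of $f$, and put
\[
\Delta_x=|\det\nabla^2f(x)|\,\big(p(x)\1_{M_x}-C_0|p(x)|\1_{M_x^c}\big).
\]
Up to a constant factor, $\E_x\Delta_x$ is the initial rate at which $x$ contributes to $Z$. The key point is that this rate is positive.

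\begin{lemma}\label{l:drift}
We have $\E_x\Delta_x^2\le C$ for all $x$ and $R$. Moreover there are $\eps,b>0$ such that $\E_x\Delta_x\ge b$ for all $R$ and all $x\in D_R$ at distance at least one from $\partial D_R$.
\end{lemma}

\begin{proof}
Under $\P_x$ the pair $(u,w)$ is Gaussian. Its covariance is dominated by the unconditioned one, and its mean is bounded in $C^1$ uniformly in $\eps$. So $v=\jet(u+w)(x)$ has uniformly bounded moments. Given $g$, the conditioning in $\P_x$ amounts to fixing $v$. Let $\xi$ be a linear functional of $u$ with coefficients depending on $g$, and let $V$ be its variance given $g$ under $\P$. By Gaussian regression, under $\P_x$ and given $g$, the variable $\xi$ is Gaussian with variance at most $V$ and mean at most $C|v|\sqrt V$ in absolute value. Taking $\xi=p(x)$ gives $\E_xp(x)^4\le C$, and the first claim follows.

For the second claim write $p(x)=p_1+p_2$, where $p_1$ is the contribution of the point of $\cY$ within distance $1/2$ of $x$, if there is one. By the regression bound and \eqref{e:bessel},
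\begin{equation}\label{e:far}
\E_xp_2^2\le C\,\E_x\big[(1+|v|^2)S\big],\qquad S=\sum_{y\in\cY,\ |y-x|>1/2}k(x-y)^2\le C.
\end{equation}
Neither $p_1$ nor $S$ depends on $R$, so by stationarity we may study them at $x=0$.

Now let $\eps\to0$. Write $g=g_0+(2\eps_0^2-2\eps^2)^{1/2}w'$, where $g_0,w'$ are independent and do not depend on $\eps$, and impose the conditioning by adding the regression terms. This couples the laws $\P_0$ so that, almost surely and locally in $C^2$,
\[
(f,u,w)\to(f^*,u^*,w^*),\qquad g\to f^*.
\]
The three limits are independent, $u^*$ and $w^*$ are centred with covariance $k$, and $f^*$ has the law of $f$ given $\jet f(0)=(\ell,0)$.

Almost surely $\nabla^2f^*(0)$ is invertible. By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, $f^*$ has no other critical point at level $\ell$, and $\ell$ is not a critical value of $f^*$ restricted to the unit sphere. So for small $\eps$, the only possible point of $\cY$ in a given compact set is the critical point $y_\eps=O(\eps)$ of $g$ near the origin. By \eqref{e:l2} we get $S\to0$, so the bound in \eqref{e:far} tends to zero.

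By the same non-degeneracy, there are two possibilities. Either $f^*>\ell$ somewhere in the open unit ball, or the origin is a non-degenerate maximum of $f^*$ and the unique maximiser on a ball of radius greater than one. Let $M^*$ be the second event. For small $\eps$, each of the statements `$0$ is a peak of $f$' and `$y_\eps$ is a peak of $g$' is equivalent to $M^*$. Since $\jet f(0)=(\ell,0)$, we also have
\[
\ell-g(y_\eps)=\eps(u+w)(0)+O(\eps^2).
\]
Hence $p_1\to u^*(0)\1_{M^*}\1_{1<u^*(0)+w^*(0)<2}$. As $|p_1|\le\sup_{B(1)}|u|$, we may pass to the limit in expectations. Uniformly in the stated $x$ and $R$,
\[
\E_x\Delta_x\to\E\big[|\det\nabla^2f^*(0)|\1_{M^*}\big]\cdot\E\big[u^*(0)\1_{1<u^*(0)+w^*(0)<2}\big].
\]
The first factor is positive because $\ell-|x|^2$ is in the support of $f^*$. The second is positive because $\E[u^*(0)\mid u^*(0)+w^*(0)]=(u^*(0)+w^*(0))/2$.
\end{proof}

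From now on $\eps$ is fixed as in the lemma. Constants may depend on $\eps$, but not on $\theta$ or $R$.

\begin{lemma}\label{l:first}
If $\theta$ is small enough, then $\E Z\ge csR^d$ for all large $R$. Moreover $d_{\mathrm{TV}}(f,f+sp)\le C\theta$.
\end{lemma}

\begin{proof}
Given $(g,u)$, the function $p$ is in the Cameron--Martin space of $w$. The corresponding Gaussian variable is $\xi=\sum_{y\in\cY\cap D_R}u(y)w(y)$. By \eqref{e:bessel} its conditional variance $\tau^2$ is at most $CR^dU$, where $U$ is the average of $\sup_Qu^2$ over the unit lattice cubes $Q$ meeting $D_R$. Passing from $f$ to $f_t$ shifts $w$ by $tp/\eps$, which multiplies its law by
\[
\Lambda_t=\exp\big(t\xi/\eps-t^2\tau^2/(2\eps^2)\big).
\]
In particular $d_{\mathrm{TV}}(f,f+sp)\le Cs\,\E\tau\le C\theta$.

Apply \eqref{e:KR} conditionally on $(g,u)$. On a boundary face the integrand is bounded by a polynomial in the derivatives of $g,u,p$ at $x$ of order at most two. These faces therefore contribute $O(sR^{d-1})$. In the interior we use the density $\Lambda_t$ to replace $f_t$ by $f$. Since $\Lambda_t$ is a continuous function of $w$, this change of measure remains valid after disintegrating over $\jet w(x)$. Integrating over $(g,u)$ gives
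\begin{equation}\label{e:EZ}
\E Z=\gamma\int_0^s\int_{D_R}\E_x[\Lambda_t\Delta_x]\,dx\,dt+O(sR^{d-1}),
\end{equation}
where $\gamma>0$ is the density of $\jet f(0)$ at $(\ell,0)$.

Under $\P_x$ and given $(g,u)$, the value of $\jet w(x)$ is fixed. The variable $\xi$ is then Gaussian, with variance at most $\tau^2$ and mean at most $C\tau|\jet w(x)|$ in absolute value. So for $t\le s$ and $i=1,2$,
\[
\big|\log\E_x[\Lambda_t^i\mid g,u]\big|\le C\theta\big(U+|\jet w(x)|^2\big).
\]
By the Borell--TIS and Jensen inequalities, $U+|\jet w(x)|^2$ has an exponential moment under $\P_x$ that is bounded uniformly in $x$ and $R$. Hence $\E_x(\Lambda_t-1)^2\to0$ as $\theta\to0$, uniformly in $x$, $t\le s$ and $R$. The claim now follows from \eqref{e:EZ}, Lemma \ref{l:drift} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:second}
We have $\E Z_+^2\le C(s^2R^{2d}+sR^d)$.
\end{lemma}

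\begin{proof}
Cover $D_R$ by $O(R^d)$ closed grid cubes of diameter less than one, so small that $k(x-x')\ge3/4$ for $x,x'$ in the same cube. Suppose that $(x,t)$ is counted by $Z_+$ and $x$ lies in the cube $Q$. Then $x$ is the unique maximiser of $f_t$ on $Q$, with $\max_Qf_t=\ell$, and $\max_Qf_{t'}>\ell$ for all $t'>t$. So each cube contributes at most once, and
\[
Z_+\le\sum_Q\1_{E_Q},\qquad E_Q=\big\{|\max_Qf-\ell|\le sP_Q\big\},\qquad P_Q=\max_Q|p|.
\]

Condition on $(g,u)$, pick $a\in Q$, and regress $w$ on $w(a)$. With the residual fixed, $\max_Qf$ increases in $w(a)$ with slope at least $3\eps/4$. Hence $\P(E_Q\mid g,u)\le CsP_Q$.

Now let $Q\ni a$ and $Q'\ni a'$ be further apart than a large constant, and regress $w$ on $(w(a),w(a'))$. Since $k\to0$ at infinity, this pair has a uniformly bounded density. The coefficient of $w(a)$ is at least $1/2$ on $Q$ and at most $1/4$ in absolute value on $Q'$, and symmetrically for $w(a')$. Changing the pair by $r$ in the supremum norm therefore changes $\max_Qf$ or $\max_{Q'}f$ by at least $\eps r/4$. Hence $\P(E_Q\cap E_{Q'}\mid g,u)\le Cs^2(P_Q+P_{Q'})^2$. Since $\E P_Q^2\le C$, summing over pairs of cubes proves the lemma.
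\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
We have $sR^d=\theta R^{d/2}\to\infty$ and $\max(Z,0)\le Z_+$. By Lemmas \ref{l:first} and \ref{l:second}, the Paley--Zygmund inequality for $\max(Z,0)$ gives $\P(Z>c_1\theta R^{d/2})\ge c_1$ for all large $R$, where $c_1>0$ does not depend on $\theta$. Decrease $\theta$ so that $d_{\mathrm{TV}}(f,f+sp)\le c_1/2$. The theorem follows from \eqref{e:Z} and Lemma \ref{l:chat}.
\end{proof}

\subsection{Arbitrary spectral measures}

\begin{proof}[Proof of Theorem \ref{t:spec}]
By \cite[Lemma 3.1, Remark 3.2 and Proposition 3.3]{BMM22}, the second moment of $N(f-a)-N(f)$ is at most $C(R^4a^2+R^2|a|)$. Combine this with \eqref{e:mean}, regularity and the Paley--Zygmund inequality. We obtain $c_0,A>0$ such that
\begin{equation}\label{e:differ}
\P\big(|N(f-a)-N(f)|>2c_0R^2|a|\big)\ge2c_0
\end{equation}
whenever $A/R\le|a|\le c_0$ and $a$ has the sign given by regularity. For a small $\delta>0$, we will construct a field $F$ with
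\begin{equation}\label{e:replace}
\E|N(F)-N(f-a)|\le C\sqrt\delta\,R^2|a|,
\end{equation}
where $C$ does not depend on $\delta$. We fix $\delta$ so that \eqref{e:differ}, \eqref{e:replace} and Markov's inequality give $\P(|N(F)-N(f)|>c_0R^2|a|)\ge c_0$. By Lemma \ref{l:chat}, it then remains to arrange that $d_{\mathrm{TV}}(F,f)\le c_0/2$.

(1) There are $O(n_\delta(R)/\delta)$ disjoint sets of diameter at most $\sqrt\delta/R$ with total $\mu$-measure at least $1-\delta$. In the spectral representation of $f$, consider the real and imaginary parts of the random masses of these sets. Let $f_1$ be the conditional expectation of $f$ given these variables, and let $f_2=f-f_1$. The two fields are independent, and $f_1$ is a linear function of $O(n_\delta(R)/\delta)$ independent standard Gaussians. Approximating $e^{2\pi it\cdot x}$ by a constant on each set shows that $\E f_2(x)^2\le C\delta$ on $\overline{D_R}$.

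Let $s=\pm\theta/\sqrt{n_\delta(R)}$ and define $a$ by $\ell+a=\ell/(1+s)$, choosing the sign of $s$ so that $a$ has the required sign. Then $|a|\asymp|s|$, because $\ell\neq0$, and $N(f-a)=N((1+s)f)$. Put $F=f+sf_1$ and $p=f_2$, so that $F+sp=(1+s)f$. For $t$ between $0$ and $s$, the covariance of $F_t$ lies between $\kappa/4$ and $4\kappa$ as a quadratic form. So Lemma \ref{l:morse} applies. By Gaussian regression and the Cauchy--Schwarz inequality, the integrand of \eqref{e:KR} with $\omega=1$ is at most $C(\E p(x)^2)^{1/2}$. This gives \eqref{e:replace}.

Pinsker's inequality gives $d_{\mathrm{TV}}(F,f)\le C|s|\sqrt{n_\delta(R)/\delta}$, which is at most $c_0/2$ for small $\theta$. This proves the bound for those $R$ with $|a|\ge A/R$, and so whenever $n_\delta(R)\le cR^2$. If $\mu$ is singular, this includes all large $R$. Otherwise Theorem \ref{t:all} covers the remaining $R$, for which $R^2/\sqrt{n_\delta(R)}=O(R)$.

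(2) Let $B=B(\delta/R)$ and $h(x)=\mu(B)^{-1}\int_Be^{2\pi it\cdot x}d\mu(t)$. The function $h$ is bounded in $C^2$, has Cameron--Martin norm $\mu(B)^{-1/2}$, and satisfies $|1-h|\le C\delta$ on $\overline{D_R}$. Take $a=\pm\theta\sqrt{\mu(B)}$, so that $R|a|\to\infty$. Put $F=f-ah$ and $p=h-1$, so that $F+ap=f-a$. As before, \eqref{e:KR} gives \eqref{e:replace}. The Cameron--Martin formula gives $d_{\mathrm{TV}}(F,f)\le C\theta$, and we take $\theta$ small.
\end{proof}

\section{Anomalous levels}

In this section $f$ satisfies Assumption \ref{a:long} and $\beta=2-\alpha$. We deduce Theorem \ref{t:finite} from two propositions.

\begin{proposition}\label{p:smooth}
The function $c_\ES$ is $C^1$ on $\R$ and $C^\infty$ on $(0,\infty)$. On each compact subset of $(0,\infty)$ there is $C$ such that $|c_\ES^{(n)}|\le(Cn\log(n+1))^n$ for all $n\ge1$.
\end{proposition}

\begin{proposition}\label{p:high}
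The function $\bar c(\ell)=c_\ES(-\ell)$ satisfies $\bar c\,'(\ell)<0$ for all large $\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:finite}]
By \cite[Corollaries 1.6 and 1.12]{BMM20a},
\[
c_\ES=\chi+\bar c,\qquad c_\LS=\chi+2\bar c,
\]
where $\chi(\ell)$, the density of the Euler characteristic, is a positive multiple of $\ell e^{-\ell^2/2}$. So $c_\ES'$, $\bar c\,'$ and $c_\LS'$ are all negative at large levels. By Proposition \ref{p:smooth} and the Denjoy--Carleman theorem \cite[Chapter 19]{Ru}, they are quasi-analytic on $(0,\infty)$. Hence they cannot vanish to infinite order there, and their zeros are isolated. Each of them thus has finitely many zeros in $[\eps,\infty)$. Finally, $c_\ES'$ is continuous and $2c_\ES'(0)=\chi'(0)>0$. This proves (1). Part (2) follows from Theorem \ref{t:spec}, since $\mu(B(r))\ge cr^{2-\alpha}$ for $r\le1$.
\end{proof}

We write $H$ for the Cameron--Martin space of $f$, with norm $\|\varphi\|^2=\int|\hat\varphi|^2/\rho$, and $X_\varphi$ for the Gaussian variable associated with $\varphi\in H$. Let $Q(y,r)=y+[-r,r]^2$. Fix a smooth function $0\le\zeta\le1$ that equals one on $Q(0,1/2)$ and is supported in $Q(0,1)$.

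The \emph{cells} of $\Z^2$ are its vertices, open edges and open unit squares. Let $T_0$ be the total number of critical points of the restrictions of $f$ to the cells of $[0,1]^2$. Then $\E T_0^2<\infty$ by \cite[Proposition 3.3]{BMM22}. At any fixed level, the number of excursion or level set components that meet $[0,1]^2$ is almost surely at most $2T_0$.

\subsection{Covering subcritical components}
Write $f=q*W$ with $W$ a white noise, and put $f^r=(q\,\zeta(\cdot/r))*W$. The restriction of $f^r$ to $Q(y,r')$ depends only on $W$ in $Q(y,r+r')$. The kernel of $f-f^r$ and its gradient have squared $L^2$ norm at most $Cr^{-\beta}$. By the Dudley and Borell--TIS inequalities, for $r,r'\ge1$ and $t>0$,
\begin{equation}\label{e:trunc}
\P\Big(\sup_{Q(y,r')}|f-f^r|>t\Big)\le Cr'^2e^{-ct^2r^\beta}.
\end{equation}
Let $\mathrm{Arm}(h;y,r,\ell)$ be the event that a connected subset of $\{h\ge\ell\}\cap Q(y,2r)$ meets both $Q(y,r)$ and $\partial Q(y,2r)$. Let $\pi(r,\ell)$ be its probability for $h=f$. The next lemma is a standard sprinkled renormalisation; see \cite{MS} for sharp results of this type.

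\begin{lemma}\label{l:arm}
For each $\ell>0$ we have $\pi(r,\ell)\le Ce^{-cr^{\beta/2}}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.7]{MRV} there is a sequence $r\to\infty$ along which, at every positive level, the excursion set crosses an $r\times4r$ rectangle in the short direction with probability tending to zero. Hence $\liminf_{r\to\infty}\pi(r,\ell/2)=0$.

Fix an integer $n$ such that $\lambda=10n$ satisfies $n\ge4\lambda^{\beta/2}$. An arm at scale $\lambda r$ meets each of the curves $\partial Q(0,(\lambda+10i+5)r)$, $0\le i<n$. Each curve is covered by $C\lambda$ squares $Q(y,r)$ centred on it, and arm events for $f^r$ at scale $r$ centred on different curves are independent. Comparing $f$ with $f^r$ twice, with $t=r^{-\beta/8}$, we get
\[
\pi(\lambda r,\ell'+2t)\le\big(C\lambda(\pi(r,\ell')+e(r))\big)^n+e(r),\qquad e(r)=e^{-cr^{3\beta/4}},
\]
for every $\ell'$ and all large $r$. Choose $A\geq1$ with $2C\lambda\le e^{A/2}$. Then choose $r$ with $\pi(r,\ell/2)\le e^{-A}$, so large that $2\sum_j(\lambda^jr)^{-\beta/8}\le\ell/2$ and $2e(\lambda^jr)\le\exp(-A\lambda^{(j+1)\beta/2})$ for all $j\ge0$. Induction along the increasing levels, which stay below $\ell$, gives $\pi(\lambda^jr,\ell)\le\exp(-A\lambda^{j\beta/2})$. An arm at an intermediate scale contains one of boundedly many arms at a comparable scale $\lambda^jr$, which completes the proof.
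\end{proof}

Let $m$ be large and $J=\log m$. Put $r_j=2^j\lceil J^{4/\beta}\rceil$ for $0\le j\le n$, where $n=O(J)$ is minimal such that $r_n\ge m^{2/\beta}$. A \emph{site} is a pair $(y,j)$ with $y\in\Z^2\cap Q(0,3r_n)$ and $0\le j\le n$, and its \emph{weight} is $r_j^\beta\ge J^4$. An \emph{$m$-cover} is the union of the squares $Q(y,9r_j)$ over a set of sites of total weight at most $2m$. There are at most $m^C$ sites, and hence at most $\exp(Cm/J^3)\le e^m$ such covers. For $\cC\subset\R^2$, let $[\cC]$ be the union of the closed unit lattice squares that meet $\cC$.

\begin{lemma}\label{l:cover}
Let $\ell>0$ and let $m$ be large. With probability at least $1-e^{-cm/J^2}$, some $m$-cover contains $[\cC]$ for every component $\cC$ of $\{f\ge\ell\}$ that meets $[0,1]^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:arm} and \eqref{e:trunc}, outside an event of probability $e^{-cm}$ all such components lie in $Q(0,2r_n)$, and $|f-f^{r_n}|\le\ell/4$ on $Q(0,5r_n)$. Assume that this holds.

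Call $(y,0)$ \emph{bad} if $\mathrm{Arm}(f^{r_0};y,r_0,\ell/2)$ occurs. For $j\ge1$, call $(y,j)$ \emph{bad} if $|f^{r_j}-f^{r_{j-1}}|>\ell/(4n)$ somewhere in $Q(y,2r_0)$. Badness of $(y,j)$ depends only on $W$ in $Q(y,3r_j)$. It has probability at most $\exp(-2c_1r_j^\beta/J^2)$ for some $c_1>0$. For $j\ge1$ this follows from \eqref{e:trunc}. For $j=0$ we also use Lemma \ref{l:arm} and the relation $r_0^{\beta/2}\asymp r_0^\beta/J^2$.

Select bad sites greedily, in order of decreasing $j$, so that the squares $Q(y,3r_j)$ are disjoint. The squares $Q(y,9r_j)$ of the selected sites then cover the squares $Q(y,3r_j)$ of all bad sites.

If $\cC\subset Q(0,8r_0)$, then $[\cC]\subset Q(0,9r_0)$. Otherwise $\mathrm{Arm}(f;y,r_0,\ell)$ occurs for every lattice point $y\in[\cC]$, and so $(y,j)$ is bad for some $j$. Thus the selected sites together with $(0,0)$ give the required cover, provided the selected sites have total weight at most $m$. By independence and a union bound over sets of sites, the probability that their weight exceeds $m$ is at most
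\[
e^{-c_1m/J^2}\prod_{(y,j)}\big(1+e^{-c_1r_j^\beta/J^2}\big)\le e^{-c_1m/J^2}\exp\big(m^Ce^{-c_1J^2}\big)\le2e^{-c_1m/J^2}.\qedhere
\]
\end{proof}

\subsection{Varying the level}
In the next two lemmas $m$ is large, and $S$ is a union of squares $Q(y_i,L_i)$ with $y_i\in\Z^2$, integers $L_i\ge J^2$, and $\sum_iL_i^\beta\le200m$. Every $m$-cover has this form. The area of $S$ is at most $m^C$, and constants do not depend on $S$.

The space $H$ may consist of analytic functions, so we cannot shift $f$ by an exact constant on $S$. The following lemma is a substitute.

\begin{lemma}\label{l:const}
There is $\varphi\in H$ with $\|\varphi\|^2\le Cm$ and $\|1-\varphi\|_{C^1(S)}\le e^{-cm^2}$.
\end{lemma}

\begin{proof}
The function $\varphi_0=\max_i\zeta((\cdot-y_i)/(4L_i))$ equals one within distance $J^2$ of $S$. Since $|\max a_i-\max b_i|^2\le\sum|a_i-b_i|^2$, scaling gives
\[
\int|t|^\alpha|\hat\varphi_0(t)|^2dt=C\iint\frac{|\varphi_0(x)-\varphi_0(y)|^2}{|x-y|^{2+\alpha}}\,dx\,dy\le C\sum_iL_i^\beta\le Cm.
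\]
Let $\varphi_1$ be the convolution of $\varphi_0$ with the standard Gaussian density. The lower bound on $\rho$ gives $\|\varphi_1\|^2\le Cm$. Fix a large constant $A$ and consider the tube of $z\in\mathbb C^2$ with $|\operatorname{Im}z_1|,|\operatorname{Im}z_2|\le A$. On this tube the entire function $1-\varphi_1$ is bounded by $C$, and by $Ce^{-cJ^4}$ if $\operatorname{dist}(\operatorname{Re}z,S)\le J^2/2$. Define
\[
V(z)=m^2\sum_{y\in S\cap\Z^2}\ \prod_{i=1}^2\operatorname{sech}\frac{\pi(z_i-y_i)}{8A},\qquad \varphi=1-(1-\varphi_1)e^{-V}.
\]
On the tube, each factor in $V$ has argument in $[-\pi/8,\pi/8]$ and modulus comparable to its value at $\operatorname{Re}z$. So $\operatorname{Re}V\ge0$ and $|V|\le m^Ce^{-c\operatorname{dist}(\operatorname{Re}z,S)}$. Moreover $\operatorname{Re}V\ge cm^2$ if $\operatorname{dist}(\operatorname{Re}z,S)\le1$, and Cauchy's estimate gives the $C^1$ bound.

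Finally $|\varphi-\varphi_1|=|1-\varphi_1||1-e^{-V}|\le|1-\varphi_1||V|$. Thus on each slice of the tube with fixed imaginary part, $\varphi-\varphi_1$ has $L^2$ norm at most $m^Ce^{-cJ^2}\le1$. By the Paley--Wiener theorem, $\int|\hat\varphi-\hat\varphi_1|^2e^{4\pi A|t|}dt\le C$. For large $A$ this gives $\|\varphi-\varphi_1\|\le C$.
\end{proof}

For a collection $\mathcal A$ of subsets of $S$, let $N_{\mathcal A}(h)$ be the number of components $\cC$ of $\{h\ge0\}$ with $[\cC]\in\mathcal A$.

\begin{lemma}\label{l:entire}
Let $I$ be a bounded interval. There is an entire function $G$, non-negative on $\R$, such that for $\ell\in I$ and $y\in\R$,
\[
|G(\ell)-\E N_{\mathcal A}(f-\ell)|\le e^{-cm^2},\qquad |G(\ell+iy)|\le e^{Cmy^2}G(\ell).
\]
\end{lemma}

\begin{proof}
Let $T(h)$ be the number of critical points of $h$ in $S$. Then $N_{\mathcal A}\le T$ and $\E T(f)^2\le m^C$. With $\varphi$ from Lemma \ref{l:const}, set
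\[
G(z)=\E\big[N_{\mathcal A}(f)\exp(-zX_\varphi-z^2\|\varphi\|^2/2)\big].
\]
This function is entire and satisfies the second bound. The Cameron--Martin formula gives $G(\ell)=\E N_{\mathcal A}(f-\ell\varphi)$ and, with H\"older's inequality, $\E T(f-\ell\varphi)^{3/2}\le e^{Cm}$.

The functions $f-\ell\varphi$ and $f-\ell$ differ by at most $\delta=Ce^{-cm^2}$ in $C^1(S)$. Let $\mathcal B$ be the event that $|f(x)-\ell|\le\delta$ and $|\nabla_\Sigma f(x)|\le\delta$ at some point $x$ of some cell $\Sigma\subset S$. Off $\mathcal B$, linear interpolation between the two functions produces no zero that is critical on its cell. By Appendix \ref{s:morse}, they then have the same value of $N_{\mathcal A}$.

On $\mathcal B\cap\{\|f\|_{C^2(S)}\le\delta^{-1/6}\}$, the two inequalities hold with $C\delta^{5/6}$ in place of $\delta$ at a point of a fixed $\delta$-net of $\Sigma$. For a cell of dimension $j\leq2$, this has probability at most $C\delta^{-j+5(j+1)/6}\le C\sqrt\delta$. Hence $\P(\mathcal B)\le m^C\sqrt\delta$. By H\"older's inequality the two expectations differ by at most $e^{Cm}\P(\mathcal B)^{1/3}\le e^{-cm^2}$.
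\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
Let $m$ run through large powers of two. In each of two cases we will find entire functions $G_m$, and numbers $\eta_m\downarrow0$, such that
\[
|G_m(\ell)-c_\ES(\ell)|\le\eta_m,\qquad|G_m(\ell+iy)|\le Ce^{Cmy^2}\qquad(\ell\in I,\ y\in\R).
\]
Fix $\omega\in(0,1)$ and suppose that $[\ell-y,\ell+y]\subset I$. Apply the two-constants theorem to the upper and lower half-discs of radius $y$ about $\ell$. It bounds $G_{2m}-G_m$ by $C\eta_m^\omega e^{Cmy^2}$ on a disc of radius $c(\omega)y$ about $\ell$. By Cauchy's estimate,
\begin{equation}\label{e:cauchy}
|(G_{2m}-G_m)^{(n)}(\ell)|\le C\,n!\,(C/y)^n\,\eta_m^\omega\,e^{Cmy^2}.
\end{equation}

First let $I$ be any bounded interval. Take $S=Q(0,L)$ with $L=\lceil m^{1/\beta}\rceil$, let $\mathcal A$ consist of all subsets of $S$, and put $G_m=G/(2L)^2$. By \eqref{e:mean} we may take $\eta_m=Cm^{-1/\beta}$. With $n=1$, $y=m^{-1/2}$ and $\omega>\beta/2$, the bound \eqref{e:cauchy} is summable in $m$. Hence $c_\ES\in C^1(\R)$.

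Next let $I\subset(0,\infty)$ be compact. Call a finite union of unit lattice squares \emph{anchored} if its lexicographically first square is $[0,1]^2$. By stationarity and \eqref{e:mean}, $c_\ES(\ell)$ is the expected number of components $\cC$ of $\{f\ge\ell\}$ with $[\cC]$ anchored. Order the $m$-covers. For each cover $S$, let $\mathcal A_S$ consist of the anchored sets for which $S$ is the first cover containing them. Let $G_m$ be the sum over $S$ of the functions given by Lemma \ref{l:entire}.

Apply Lemma \ref{l:cover} at the level $\min I$. On the event of that lemma, at every level in $I$, each anchored component is counted by exactly one $N_{\mathcal A_S}$. Off that event, at most $2T_0$ components are missed. So on $I$,
\[
|G_m-c_\ES|\le e^me^{-cm^2}+Ce^{-cm/J^2},
\]
and we may take $\eta_m=e^{-cm/J^2}$. Choose $\omega=1/2$ and $y=c'/J$ with $c'$ small. For $m=2^i$, the bound \eqref{e:cauchy} becomes $Cn!\,(Ci)^n\exp(-c2^i/i^2)$. If $i$ exceeds a large multiple of $\log(n+1)$, then $i^n\le\exp(c2^{i-1}/i^2)$. The sum over $i$ is therefore at most $n!\,(C\log(n+1))^n$, as required.
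\end{proof}

\subsection{Extreme levels}
Let $F$ be the field $f$ conditioned on $\nabla f(0)=0$. Its Cameron--Martin space is $H_0=\{\psi\in H:\nabla\psi(0)=0\}$. Define the finite measure $\nu(A)=\gamma\,\E[|\det\nabla^2F(0)|\1_{F\in A}]$, where $\gamma$ is now the density of $\nabla f(0)$ at zero. If $\psi\in H_0$ and $\nabla^2\psi(0)=0$, the Cameron--Martin formula gives
\begin{equation}\label{e:shift}
\nu\{h:h-s\psi\in A\}=\int_Ae^{-sX_\psi-s^2\|\psi\|^2/2}\,d\nu .
\end{equation}

Let $A_\ell$ be the set of functions $h$ such that $h(0)<\ell$, the component $U$ of $\{h<\ell\}$ containing the origin is bounded, and $h\ge h(0)$ on $U$. For $L\ge1$, let $A_\ell^L$ be the subset on which $\overline U$ lies in the open disc $B(L)$. By symmetry, $\bar c(\ell)$ is the density of bounded components of $\{f<\ell\}$. Critical values are almost surely distinct, so each of these components has a unique minimiser. The Kac--Rice formula therefore gives $\bar c(\ell)=\nu(A_\ell)$.

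Fix a real even Schwartz function $\vartheta$ with $\vartheta(0)=1$ and compactly supported Fourier transform. For $j=2,4$ put $\psi_j(x)=2|x|^j\vartheta(r_Lx)$, where $r_L$ is so small that $\psi_j\ge|x|^j$ on $B(L)$. These functions belong to $H_0$.

\begin{lemma}\label{l:ldp}
The limit $a_L=-\lim_{\ell\to\infty}\ell^{-2}\log\nu(A_\ell^L)$ exists, and $0<a_L\le a_1<\infty$. If $L$ is large enough, then $\nu(A_\ell\setminus A_\ell^L)=o(\nu(A_\ell^L)^2)$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
We work in the Banach space of $C^2$ functions on $\overline{B(L)}$ with zero gradient at the origin. Note that $A_\ell^L=\ell A_1^L$. Let $a_L$ be the infimum of $\|h\|^2/2$ over those $h\in H_0$ whose restriction is in the closure of $A_1^L$. Such an $h$ has $\sup h\ge1$, so $a_L\ge1/2$. Since $2\psi_2\in A_1^L$, we have $a_L<\infty$. The Gaussian large deviation principle \cite[Section 4.9]{Bo} and H\"older's inequality give $\limsup\ell^{-2}\log\nu(A_\ell^L)\le-a_L$.

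For the matching lower bound, it suffices to approximate each such $h$, in the norm of $H$, by interior points of $A_1^L$ with invertible Hessian at the origin. Let $h_n\in A_1^L$ converge to $h$ in $C^2$. Fix $\eta>0$ and put
\[
\tilde h=h+\eta\psi_2+(h_n(0)-h(0))\kappa .
\]
Then $\tilde h(0)=h_n(0)<1$. Fix $n$ large. Then $\|\tilde h-h\|\le C\eta$, and every $G$ close enough to $\tilde h$ satisfies
\[
G(x)-G(0)\ge h_n(x)-h_n(0)+\eta|x|^2/2\qquad\text{on }\overline{B(L)}.
\]
Let $U$ be the component of $\{h_n<1\}$ containing the origin. If $G$ is close enough to $\tilde h$, then $G(0)<1$, $G>1$ on $\partial U$, and $G\ge G(0)+\eta|x|^2/2$ on $U$. So $G\in A_1^L$ and $\nabla^2G(0)\ge\eta I_2$. This proves that the limit exists. The inequality $a_L\le a_1$ follows from $A_\ell^1\subset A_\ell^L$.

A component counted by $A_\ell\setminus A_\ell^L$ is determined by its outer boundary, which is a level curve of diameter at least $L$. By stationarity, $\nu(A_\ell\setminus A_\ell^L)\le2\E[T_0\1_E]$, where $E$ is the event that such a curve meets $[0,1]^2$. On $E$ there are $n=\lfloor\sqrt L/4\rfloor$ points of $B(L)$, at mutual distance at least $\sqrt L$, at which $f=\ell$. The average of $f$ over any such configuration has variance at most $v_L=1/n+\sup_{|x|\ge\sqrt L}|\kappa(x)|$. The Borell--TIS and Cauchy--Schwarz inequalities give $\nu(A_\ell\setminus A_\ell^L)\le\exp(-\ell^2/(5v_L))$ for large $\ell$. Since $v_L\to0$, we may choose $L$ with $1/(5v_L)>2a_1$.
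\end{proof}

\begin{proof}[Proof of Proposition \ref{p:high}]
Fix $L$ as in Lemma \ref{l:ldp} and put $a=a_L$. Let $\langle\cdot\rangle$ denote the average over $A_\ell^L$ with respect to $\nu$. Apply \eqref{e:shift} to the whole space, with $\psi=\psi_4$ and $s=-\ell$. By Jensen's inequality,
\[
\nu(A_\ell^L)\,e^{\ell\langle X_{\psi_4}\rangle}\le Ce^{\ell^2\|\psi_4\|^2/2}.
\]
So there is $\eta>0$ such that $\eta\langle X_{\psi_4}\rangle\le a\ell$ for all large $\ell$. Define
\[
\varphi(x)=1-(1-\vartheta(rx))^2,\qquad\varphi^+=\varphi+\eta\psi_4 .
\]
Both functions are in $H_0$, and both have value one and zero Hessian at the origin. We have $\varphi\le1$ everywhere. As $1-\varphi\le Cr^4|x|^4$, we can fix $r$ so small that $\varphi^+\ge1$ on $B(L)$.

Let $s>0$. Adding $s\varphi^+$ raises a function by exactly $s$ at the origin, and by at least $s$ on $B(L)$. So it maps $A_\ell^L$ into $A_{\ell+s}^L$. By \eqref{e:shift} and Jensen's inequality,
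\[
\nu(A_{\ell+s}^L)\ge\nu(A_\ell^L)\exp\big(-s\langle X_{\varphi^+}\rangle-s^2\|\varphi^+\|^2/2\big).
\]
Take $s=\tau\ell$, and let $\ell\to\infty$ and then $\tau\to0$. Lemma \ref{l:ldp} gives $\liminf\langle X_{\varphi^+}\rangle/\ell\ge2a$, and hence $\liminf\langle X_\varphi\rangle/\ell\ge a>0$. By the Cauchy--Schwarz inequality and Lemma \ref{l:ldp}, the integral of $|X_\varphi|$ over $A_\ell\setminus A_\ell^L$ is $o(\nu(A_\ell^L))$. Thus $\int_{A_\ell}X_\varphi\,d\nu>0$ for all large $\ell$.

On the other hand, subtracting $s\varphi$ lowers a function by exactly $s$ at the origin, and by at most $s$ everywhere. So it maps $A_{\ell+s}$ into $A_\ell$. By \eqref{e:shift},
\[
\bar c(\ell+s)\le\int_{A_\ell}e^{-sX_\varphi-s^2\|\varphi\|^2/2}\,d\nu\qquad(s\ge0),
\]
with equality at $s=0$. Therefore $\bar c\,'(\ell)\le-\int_{A_\ell}X_\varphi\,d\nu<0$ for all large $\ell$.
\end{proof}

\appendix
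\section{Morse theory arguments}\label{s:morse}

Consider a box stratified by its faces, or a finite union of lattice squares stratified by its cells. Suppose that, for all $t$ in a compact interval, $\ell$ is a regular value of $F+tp$ on every stratum. Then Thom's first isotopy lemma \cite{GM} gives a stratum-preserving isotopy between the excursion sets at different times, and between the level sets. In particular, the number of components that meet a prescribed collection of strata, and no others, is constant.

\begin{proof}[Proof of Lemma \ref{l:morse}]
On a face $\Sigma$ of dimension $j$, the quasi-critical points are the solutions of $(F_t(x),\nabla_\Sigma F_t(x))=(\ell,0)$. The left side is a $C^2$ map between spaces of dimension $j+1$, and has a bounded density. Its Jacobian at a solution is $\pm p(x)\det\nabla_\Sigma^2F_t(x)$. By \cite[Proposition 6.5]{AW} this is almost surely non-zero at every solution, and by \eqref{e:KR} there are finitely many solutions.

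Each of the following imposes more equations than there are unknowns, and so is excluded by Bulinskaya's lemma: a solution at an endpoint of $I$; two solutions at the same time; a solution on a boundary face at which one of the normal derivatives of $F_t$ vanishes.

The rest is deterministic, and follows \cite[Appendix A]{BMM22}; see also \cite[Section 2.1]{BMM25}. The count is constant between quasi-critical times by the isotopy above. Near a quasi-critical point $(x,t)$ we have $p\ne0$. The excursion and level sets of the family are thus locally sublevel, superlevel or level sets of $(\ell-F)/p$. By the Morse lemma for manifolds with corners \cite[Lemma 5]{Ha}, in suitable coordinates this function is
\[
t\pm x_1^2\pm\dots\pm x_j^2\pm x_{j+1}\pm\dots\pm x_d .
\]
So at times near $t$, at most $C_0(d)$ components meet a small closed coordinate ball about $x$. Choose the ball with boundary transverse to $\{F_t=\ell\}$ on each face. The isotopy lemma on its complement shows that the number of the other counted components does not change. If $x$ is an interior local maximum, the only change is that one small ball, bounded by one sphere, appears when $p(x)>0$ and disappears when $p(x)<0$.
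\end{proof}

\end{document}
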